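# How to Sell Information at Its Full Value: a Prior-Free Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much of the value of information a monopolist can collect from a buyer with a private belief, in the model of Bergemann, Bonatti and Smolin [5]. Optimal menus are known only in special cases, and the known general algorithms need either few states or few actions. We show that in many problems with exponentially many of both, the seller can collect almost everything.

For every decision problem we give an explicit menu that does not depend on the distribution of beliefs and runs with one best response query. If a parameter of the buyer's belief, which we call its *luck*, is at most $\delta$, he pays his entire value for full information minus at most $20\delta$. Conversely, luck determines worst-case information rents up to a logarithmic factor, in every decision problem. For Lipschitz problems on $N$ independent records the rent is $O(1/\sqrt N)$, which is tight.

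When payoffs are private too, we show that the optimal revenue from a large database converges to the value of a linear program whose size is independent of $N$. For competing buyers with small luck, we give a prior-free dominant-strategy auction whose revenue is almost the optimal welfare.

## 1 Introduction

What a buyer will pay for data depends on what he knows already. Consider a lender with a million applications on file. If he has researched most of the applicants, a credit bureau's database is worth little to him, and otherwise it is worth a great deal. The bureau cannot see his files, so he has every reason to pose as well informed and ask for a low price.

How much does this private knowledge cost the seller? We use the model of Bergemann et al. [5]. A buyer chooses an action whose payoff depends on an unknown state, and his *type* is his belief about that state. The seller observes the state and posts a menu of *experiments*. Prices are paid up front and cannot depend on the state or on the buyer's action. Even with two states and two actions, the seller generally has to leave rents to some types and degrade the information sold to others.

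Cai and Velegkas [8] compute an optimal menu when the problem is given explicitly. They also compute a nearly optimal one from a *best response oracle* when the number of states is constant, and they ask for a better dependence on the number of states. The question is central to their two motivating applications. A credit database, or a road network with a separate delay on each edge, has exponentially many states, actions and possible beliefs.

Our first result is an explicit solution for a broad class of such problems. Let $v(\theta)$ be the value of full information to type $\theta$, which is the most he could ever be charged. His *luck* $\ell(\theta)$ is the largest expected amount by which the realized regret of a fixed action falls short of $v(\theta)$.

> **Result I:** For every decision problem and every $\delta>0$, there is an explicit menu in which every type with $\ell(\theta)\le\delta$ pays at least $v(\theta)-20\delta$. Likewise, for every $\lambda>0$ there is a menu in which every type with $\ell(\theta)\le\lambda v(\theta)$ pays at least $(1-20\lambda)v(\theta)$. The menus do not depend on the type distribution, and running an experiment takes one best response query. (Theorem 1)

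Luck is small when the uncertainty is spread over many independent coordinates. With $N$ records, each affecting the payoff by at most $1/N$, every buyer with a product belief pays his full value minus $10/\sqrt N$, and this rate is optimal. For routing with independent delays and paths of at most $d$ edges, the loss is $15\sqrt d$, while the value can be of order $d$ (Theorem 2). The distribution over beliefs is arbitrary. We also obtain an approximation scheme for Lipschitz problems with product beliefs, which answers the question of [8] for this class (Corollary 2).

Our second result shows that luck is the right parameter.

> **Result II:** Fix any decision problem and any set of beliefs, and allow the buyer to have seen one further private bit. The worst-case gap between surplus and optimal revenue, weighted by the probability of that observation, equals the maximum luck up to a logarithmic factor. (Theorem 3)

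For beliefs with large luck, the same experiments still collect a share of the value that remains after the first bit of information. The share depends on a moment ratio of the individual belief, and not on the range of values in the population (Theorem 4).

We next allow the buyer's payoff function to be private as well, and the seller's data to be imperfect. Rents can then persist, but for large databases we can determine them exactly in the limit.

> **Result III:** For $N$ independent, identically distributed records with one decision per record, the optimal revenue converges to the value of an explicit linear program. The program does not depend on $N$ and can be solved in polynomial time. (Theorem 5)

Finally, we consider competing buyers. The mechanism of [8] for this setting is Bayesian incentive compatible, and it needs the type distributions and explicit payoff matrices.

> **Result IV:** Under any downward-closed constraint on who may be informed, there is a prior-free dominant-strategy auction that earns a $1-30\lambda$ fraction of the optimal welfare whenever every buyer has $\ell(\theta)\le\lambda v(\theta)$. (Theorem 6)

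We do not obtain an approximation scheme for every instance of the oracle model. By Result II, a guarantee against the full surplus needs a condition like ours.

**Our Approach:** The buyer names the action he would take without help and prepays for a *cap* on his gain. The seller knows the state, so she can compute how much the best action improves on the one he named. If the improvement is within the cap, she tells him the best action. Otherwise she stays silent with some probability.

The buyer can name a misleading action, understate the cap, and draw conclusions from silence. Luck bounds what he gains from all three deviations together. It also bounds what an honest buyer loses to silence. We let the probability of disclosure fall quadratically beyond the cap, so that an understated cap loses value faster than it saves money.

### 1.1 Related Work

**Relationship with Algorithms for Selling Information.** The oracle algorithm of [8] is exponential in the number of states. Li et al. [17] remove the dependence on the states by sampling, but their running time is polynomial in the numbers of actions and types. They also characterize full surplus extraction in a Gaussian model with a common prior and private preferences. Bergemann et al. [6] show that a single price for full information can be far from optimal, and Kuwahara et al. [16] characterize, under regularity assumptions, when it is optimal. The menus in all of these works are tailored to a known type distribution.

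**Relationship with Full Surplus Extraction.** Babaioff et al. [2] extract the full surplus from a buyer of information in the manner of Crémer and McLean [10]. They need a rank condition and state-dependent payments, which can be very large and of either sign. Förster and Närmann [12] obtain full extraction for two types with close values by selling sequentially.

Closest in their conclusion are Zhao [20] and the paper [21]. There the type is the buyer's signal structure, and the seller can produce signals that are arbitrarily correlated with the buyer's own. Our experiments depend only on the state, prices are fixed in advance, and one menu serves all beliefs with small luck. The idea of pooling high realized values to deter a high type appears in the disclosure model of Guo et al. [13].

**Relationship with Bundling and Linking.** Bundling many independent goods extracts almost the full surplus because nearly all buyers have about the same total value [1, 3]. In our setting values can differ arbitrarily across buyers. What concentrates is each buyer's realized gain under his own belief.

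Section 4 uses frequency tests and the notion of an undetectable deviation, which come from the literature on linking decisions and detecting deviations [15, 19, 4]. It also uses the standard discount that repairs approximate incentive constraints [11, 8]. Section 3.4 uses geometric price scaling in the spirit of [9].

## 2 Preliminaries

**Model and Notation.** The state space $\Omega$ and action set $A$ are finite. Action $a$ pays $u_{\omega,a}\in\mathbb R$ in state $\omega$. A type is a belief $\theta\in\Delta\Omega$, drawn from a distribution $F$. We write $\mathbb E_\theta$ for expectation over $\omega\sim\theta$, and $z_+=\max\{z,0\}$. A *best response oracle* returns an optimal action for a given belief. We also assume that individual payoffs can be evaluated.

**Experiments and Menus.** An experiment $E$ sends signal $s$ with probability $\pi_{\omega,s}$ in state $\omega$. A menu is a set of *options*, each an experiment with a nonnegative price. It always contains the uninformative experiment at price $0$. The seller commits to the menu. The buyer then picks one option, pays, observes the signal and acts. We write $\mathrm{Rev}(\mathcal M)$ for the expected payment in menu $\mathcal M$, and $\mathrm{OPT}$ for its supremum over menus.

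**The Value of an Experiment.** The *regret* of action $a$ is $r_a(\omega)=\max_b u_{\omega,b}-u_{\omega,a}$. The value of full information is

$$v(\theta)=\min_a \mathbb E_\theta[r_a],$$

and $a(\theta)$ denotes a minimizer. The regret that remains after experiment $E$ is

$$L_\theta(E)=\sum_s\min_a\mathbb E_\theta[\pi_{\omega,s}\,r_a(\omega)].$$

The buyer's *gain* from $E$ is $W_\theta(E)=v(\theta)-L_\theta(E)$. He maximizes his *net gain*, which is gain minus price. Hence $\mathrm{OPT}$ is at most the *surplus* $\mathrm{SUR}=\mathbb E_{\theta\sim F}[v(\theta)]$.

Two properties are immediate from the formula for $L$. It is concave in $\theta$, and if $\theta'\le2\theta$ coordinatewise then $L_{\theta'}(E)\le2L_\theta(E)$.

**Definition 1 (Luck).** The *luck* of a belief $\theta$ is

$$\ell(\theta)=\max_{a\in A}\ \mathbb E_\theta\big[(v(\theta)-r_a)_+\big].$$

**Lemma 1.** *Write $v=v(\theta)$ and $\ell=\ell(\theta)$.*

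1. $\mathbb E_\theta[(r_{a(\theta)}-v)_+]\le\ell$.
2. *For every $x:\Omega\to[0,1]$ and every $a$, we have $\mathbb E_\theta[x\,r_a]\ge v\,\mathbb E_\theta[x]-\ell$. In particular, an experiment with two signals has gain at most $2\ell$.*
3. $\ell\le\frac12\max_a\sqrt{\mathrm{Var}_\theta(r_a)}$.

*Proof of Lemma 1:* The variable $r_{a(\theta)}-v$ has mean zero, so its positive and negative parts have equal means. This gives part 1.

For part 2, multiply $r_a\ge v-(v-r_a)_+$ by $x$ and take expectations. Applying this to both signals of a binary experiment gives $L_\theta(E)\ge v-2\ell$.

For part 3, let $m_a=\mathbb E_\theta[r_a]\ge v$. Then

$$\mathbb E_\theta(v-r_a)_+\le\mathbb E_\theta(m_a-r_a)_+=\tfrac12\mathbb E_\theta|r_a-m_a|\le\tfrac12\sqrt{\mathrm{Var}_\theta(r_a)}.\qquad\Box$$

**Example 1.** Let $\Omega=A=\{0,1\}^N$, and let the payoff be the fraction of bits guessed correctly. Suppose the buyer knows all but $k$ of the bits and regards the rest as independent fair coins. Then $v=k/(2N)$, and Lemma 1 gives $\ell\le v/(2\sqrt k)$.

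Let $k$ range over the powers of two between $\sqrt N$ and $N$, with probability proportional to $1/k$. Any single price for full information earns an $O(1/\log N)$ fraction of the surplus. The menu of the next section earns a $1-10N^{-1/4}$ fraction.

For $N=1$, every belief has $\ell\ge v/2$. This explains why the effect is invisible in the two-state model.

## 3 Full Surplus from a Single Agent

We first define the menu and prove its guarantee, and then apply it to product beliefs. We go on to show that small luck is necessary, and finally we treat beliefs whose luck is large.

### 3.1 The Capped Menu

**Definition 2 (Capped Experiment).** For $c\ge0$, let

$$x_c(r)=\begin{cases}1&\text{if }r\le c,\\ (c/r)^2&\text{if }r>c.\end{cases}$$

In state $\omega$, the experiment $E_{a,c}$ sends an optimal action for $\omega$ with probability $x_c(r_a(\omega))$. Otherwise it sends the signal $\bot$.

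Running $E_{a,c}$ takes one oracle query, at the point mass on $\omega$, and two payoff evaluations. Only the signal $\bot$ leaves any regret, so

$$L_\theta(E_{a,c})=\min_b\ \mathbb E_\theta\big[(1-x_c(r_a))\,r_b\big].\tag{1}$$

Fix $\lambda\in[0,1/20]$ and $\delta\ge0$, not both zero. The *capped menu* $\mathcal M_{\lambda,\delta}$ offers every $E_{a,c}$ at the price

$$t(c)=\big(c-10(\lambda c+\delta)\big)_+.$$

The gain is continuous in $c$ and the price tends to infinity, so every type has a best option. We call $E_{a(\theta),v(\theta)}$ the *honest option* of type $\theta$.

**Theorem 1.** *Consider any decision problem and any belief $\theta$ with $\ell(\theta)\le D$, where $D=\lambda v(\theta)+\delta$. Every option of $\mathcal M_{\lambda,\delta}$ that $\theta$ weakly prefers to his honest option has price at least $v(\theta)-20D$.*

The guarantee holds under any tie-breaking. It also holds for a buyer who cannot optimize exactly, provided he does at least as well as the honest option.

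The proof uses two lemmas. The first says that honesty loses little. The second bounds the gain from an understated cap, whichever action the buyer names and however he reacts to silence.

**Lemma 2.** $W_\theta(E_{a(\theta),v(\theta)})\ge v(\theta)-2\ell(\theta)$.

*Proof of Lemma 2:* For $r>c$ we have $r(1-x_c(r))=(r-c)(r+c)/r$. Hence, for all $r,c\ge0$,

$$r\,(1-x_c(r))\le2(r-c)_+.\tag{2}$$

Take $b=a(\theta)$ and $c=v(\theta)$ in (1), and apply Lemma 1, part 1. $\Box$

**Lemma 3.** *Let $v=v(\theta)>0$. For every action $a$ and every $c\le v$,*

$$W_\theta(E_{a,c})\le c^2/v+3\ell(\theta).$$

*Proof of Lemma 3:* Applying Lemma 1, part 2, to (1) gives

$$W_\theta(E_{a,c})\le v\,\mathbb E_\theta[x_c(r_a)]+\ell(\theta).$$

It suffices to show that, for all $r\ge0$,

$$v\,x_c(r)-c^2/v\le2(v-r)_+,$$

because at $r=r_a$ the right side has expectation at most $2\ell(\theta)$. There are three cases.

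- If $r\ge v$, the left side is at most $0$.
- If $c<r<v$, it equals $(c/r)^2\cdot(v+r)(v-r)/v\le2(v-r)$.
- If $r\le c$, it equals $(v+c)(v-c)/v\le2(v-r)$. $\Box$

*Proof of Theorem 1:* Write $v=v(\theta)$. Prices are nonnegative, so we may assume $v>20D$. Then $v>0$, and therefore $D>0$.

The honest option costs $v-10D$, so by Lemma 2 its net gain is at least $8D$. This rules out the uninformative option. Suppose that $E_{a,c}$ has net gain at least $8D$. If $c\ge v$, its price is at least $t(v)=v-10D$, and we are done.

Now let $c<v$. Then $t(c)\ge(c-10D)_+$, and Lemma 3 gives

$$c^2/v-(c-10D)_+\ge5D.\tag{3}$$

If $c\le10D$, the left side is at most $100D^2/v<5D$, a contradiction. So $c>10D$, and (3) becomes $c(v-c)/v\le5D$.

One of $c$ and $v-c$ is at least $v/2$, so the smaller of them is at most $10D$. Since $c>10D$, we get $v-c\le10D$. The price is therefore at least $c-10D\ge v-20D$. $\Box$

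**Corollary 1.** *If every type satisfies $\ell(\theta)\le\lambda v(\theta)+\delta$, then*

$$\mathrm{Rev}(\mathcal M_{\lambda,\delta})\ge(1-20\lambda)\,\mathrm{SUR}-20\delta.$$

*Moreover, every instance satisfies $\mathrm{OPT}\ge\mathrm{SUR}-9\sqrt{\mathrm{SUR}\cdot\mathbb E_F[\ell]}$.*

*Proof of Corollary 1:* The first claim is immediate. For the second, every type pays at least $(1-20\lambda)v-\ell/\lambda$ in $\mathcal M_{\lambda,0}$, since this quantity is negative when $\ell>\lambda v$. Thus

$$\mathrm{OPT}\ge(1-20\lambda)\,\mathrm{SUR}-\mathbb E_F[\ell]/\lambda.$$

This also holds trivially for $\lambda>1/20$. Optimize over $\lambda>0$ and use $2\sqrt{20}<9$. $\Box$

### 3.2 Product Beliefs

Let $\Omega=\Sigma^N$, and suppose that every type is a product distribution. The marginals may differ across coordinates and across types, and $F$ is arbitrary.

**Theorem 2.**

1. *Suppose that changing coordinate $i$ of the state changes every payoff by at most $\gamma_i$. Then one capped menu collects at least $v(\theta)-10\sqrt{\sum_i\gamma_i^2}$ from every product belief $\theta$.*
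2. *Suppose that $\Sigma\subset[0,1]$, that actions are subsets of $[N]$ of size at most $d$, and that $u_{\omega,a}=d-\sum_{i\in a}\omega_i$. Then one capped menu collects at least $v(\theta)-15\sqrt d$ from every product belief $\theta$.*
3. *For every $N$, there is an instance of part 1 with $\gamma_i=1/N$ and $\mathrm{SUR}-\mathrm{OPT}\ge1/(28\sqrt N)$.*

Part 2 covers the routing example of [8] with independent edge delays, and its bound does not depend on the size of the graph. For comparison, a chain of $d$ pairs of parallel edges with fair $0/1$ delays has $v=d/4$.

*Proof of Theorem 2:* We use the Efron–Stein inequality [7, Chapter 3]. Let $Z$ be a function of independent coordinates, and let $Z^{(i)}$ be its value after coordinate $i$ is resampled. Then

$$\mathrm{Var}(Z)\le\sum_i\mathbb E\big[(Z^{(i)}-Z)_+^2\big].$$

If coordinate $i$ can change $Z$ by at most $b_i$, then also $\mathrm{Var}(Z)\le\frac14\sum_ib_i^2$.

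*Part 1.* Coordinate $i$ changes $r_a$ by at most $2\gamma_i$. Lemma 1 gives $\ell(\theta)\le\frac12\sqrt{\sum_i\gamma_i^2}$, and we apply Theorem 1 with $\lambda=0$.

*Part 2.* Let $Z$ be the minimum cost of an action, and fix an optimal action for each state. Resampling coordinate $i$ increases $Z$ by at most $1$, and only if $i$ belongs to that action. So $\mathrm{Var}(Z)\le d$. The cost of a fixed action has variance at most $d/4$. Hence $r_a$ has standard deviation at most $\frac32\sqrt d$, so $\ell(\theta)\le\frac34\sqrt d$ and Theorem 1 applies.

*Part 3.* Let record $i$ be a pair $(h_i,b_i)\in\{0,1\}^2$, let $A=\{0,1\}^N$, and let

$$u_{\omega,a}=1-\frac1N\sum_ih_i\,\mathbf 1[a_i\ne b_i].$$

With probability $1/2$ the buyer has the uniform belief $\theta_0$. Otherwise he has observed a uniformly random $h$ and holds the conditional belief $\theta_h$. Then $v(\theta_0)=1/4$, $v(\theta_h)=\sum_ih_i/(2N)$, and $\mathrm{SUR}=1/4$.

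In any menu, let $\theta_0$ buy $E$ at price $t$. Then $t+L_{\theta_0}(E)\le1/4$. Type $\theta_h$ can buy $E$ or nothing, so he pays at most

$$\min\{v(\theta_h),\,t+L_{\theta_h}(E)\}\le\min\{v(\theta_h),1/4\}+L_{\theta_h}(E).$$

By concavity, $\mathbb E_h[L_{\theta_h}(E)]\le L_{\theta_0}(E)$. The revenue is therefore at most

$$\frac18+\frac12\,\mathbb E_h\min\{v(\theta_h),1/4\}=\frac14-\frac{\mathbb E|S|}{16N},$$

where $S=\sum_i(2h_i-1)$. By Hölder's inequality, $\mathbb E|S|\ge(\mathbb ES^2)^{3/2}/(\mathbb ES^4)^{1/2}\ge\sqrt{N/3}$. The claim follows because $16\sqrt3<28$. $\Box$

Independence was used only to bound a variance, so the same argument applies to dependent beliefs for which such a bound holds.

**Corollary 2.** *Fix $B$ and $|\Sigma|$. Suppose that payoffs lie in $[0,1]$, that $\gamma_i\le B/N$, and that $F$ is given as a finite list $\Theta$ of product beliefs with their probabilities. Given a best response oracle, we can compute a succinct description of a menu with revenue at least $\mathrm{OPT}-\varepsilon$, and run its experiments, in time $f(\varepsilon)\cdot\mathrm{poly}(N,|\Theta|)$ for some function $f$.*

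*Proof of Corollary 2:* If $N\ge(10B/\varepsilon)^2$, use Theorem 2. Otherwise $|\Omega|$ is bounded in terms of $\varepsilon$, and we use Result II of [8]. For any $\eta>0$, it finds a menu with revenue $\mathrm{OPT}-O(\sqrt\eta)$ in time $\mathrm{poly}\big(|\Theta|,|\Omega|^{|\Omega|^2}/\eta^{|\Omega|^2+|\Omega|}\big)$. $\Box$

### 3.3 Necessity of Small Luck

A seller who knows the buyer's belief collects his full value whatever his luck, so a converse must allow some uncertainty about the belief. One bit is enough.

For a set of beliefs $\Theta$ and $p\in(0,1]$, let

$$\Theta^p=\{\theta'\in\Delta\Omega:\ \theta'\le\theta/p\text{ for some }\theta\in\Theta\}.$$

These are the posteriors of types in $\Theta$ after an outcome of a binary signal that has probability at least $p$. Let $\mathrm{Gap}(\Theta^p)$ be the supremum of $\mathrm{SUR}-\mathrm{OPT}$ over finitely supported distributions on $\Theta^p$. Here the seller knows the distribution and may use any menu.

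**Theorem 3.** *Consider any decision problem with payoffs in $[0,1]$ and any closed set of beliefs $\Theta$. If $\ell=\max_{\theta\in\Theta}\ell(\theta)$ is positive, then*

$$\frac{\ell}{4\lceil\log_2(2/\ell)\rceil}\ \le\ \sup_{0<p\le1}\ p\cdot\mathrm{Gap}(\Theta^p)\ \le\ 40\,\ell.$$

*The lower bound holds already for distributions on two types.*

We first show that the seller cannot separate two beliefs with a bounded likelihood ratio.

**Lemma 4.** *If $\theta'\le2\theta$ and $F$ is uniform on $\{\theta,\theta'\}$, then $\mathrm{SUR}-\mathrm{OPT}\ge(v(\theta')-v(\theta))/2$.*

*Proof of Lemma 4:* Let $\theta$ buy $E$ at price $t$, so that $t+L_\theta(E)\le v(\theta)$. Type $\theta'$ could buy $E$ as well, so his payment satisfies

$$t'\le t+L_{\theta'}(E)\le t+2L_\theta(E).$$

Hence the revenue $(t+t')/2$ is at most $v(\theta)$. $\Box$

*Proof of Theorem 3:* For the upper bound, let $\theta'\le\theta/p$ with $\theta\in\Theta$. By Lemma 1, part 1,

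$$v(\theta')\le v(\theta)+\mathbb E_{\theta'}(r_{a(\theta)}-v(\theta))_+\le v(\theta)+\ell/p.$$

So for every action $a$,

$$\mathbb E_{\theta'}(v(\theta')-r_a)_+\le\ell/p+\mathbb E_{\theta'}(v(\theta)-r_a)_+\le2\ell/p.$$

Theorem 1 with $\lambda=0$ and $\delta=2\ell/p$ gives $\mathrm{Gap}(\Theta^p)\le40\ell/p$.

For the lower bound, choose $\theta\in\Theta$ and $a$ with $\mathbb E_\theta(v-r_a)_+=\ell$, where $v=v(\theta)$. Let $J=\lceil\log_2(2/\ell)\rceil$. For $j=0,\dots,J$, obtain $\theta^j$ from $\theta$ by multiplying the probability of every state with $r_a(\omega)\ge v$ by $2^{-j}$, and then dividing all probabilities by the resulting total mass $Z_j$.

The masses $Z_j$ are nonincreasing. Hence $\theta^j\le2\theta^{j+1}$, and all the $\theta^j$ lie in $\Theta^p$ for $p=Z_J$. Since $r_a\le1$,

$$v(\theta^J)\le\mathbb E_{\theta^J}[r_a]=v+\frac{-\ell+2^{-J}\,\mathbb E_\theta(r_a-v)_+}{p}\le v-\frac{\ell}{2p}.$$

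As $\theta^0=\theta$, some $j<J$ has $v(\theta^j)-v(\theta^{j+1})\ge\ell/(2pJ)$. Lemma 4 applied to this pair gives $\mathrm{Gap}(\Theta^p)\ge\ell/(4pJ)$. $\Box$

### 3.4 Beliefs with Large Luck

Capped experiments remain useful without concentration. Define

$$w(\theta)=\min_{a,b}\mathbb E_\theta[\min\{r_a,r_b\}],\qquad\rho(\theta)=\sqrt{\mathbb E_\theta[r_{a(\theta)}^2]}.$$

Thus $w(\theta)$ is the regret left by the best experiment with two signals.

**Theorem 4.** *Let $K\ge1$ and $J=\lceil\log_2(8K^2)\rceil$. Draw $j$ uniformly from $\{1,\dots,J\}$, and offer every $E_{a,c}$ at price $2^{-j}c$. In every decision problem, every type with $\rho(\theta)\le Kw(\theta)$ pays at least $w(\theta)/(2J)$ in expectation.*

*Proof of Theorem 4:* Let $\varphi(p)=\min_{a,c}\{pc+L_\theta(E_{a,c})\}$ be the buyer's total cost when the price per unit of cap is $p$. The uninformative option is no better than a cap of $0$, so we may ignore it.

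If $p$ doubles, the buyer can keep his choice. So his payment at $p$ is at least $\varphi(2p)-\varphi(p)$. His payments in the $J$ menus therefore sum to at least $\varphi(1)-\varphi(2^{-J})$.

Since $r\,x_c(r)\le c$, for all $a,b,c$ we have

$$c+\mathbb E_\theta[(1-x_c(r_a))r_b]\ \ge\ \mathbb E_\theta[x_c(r_a)r_a+(1-x_c(r_a))r_b]\ \ge\ w(\theta).$$

Thus $\varphi(1)\ge w(\theta)$. By (2) and the inequality $(r-c)_+\le r^2/(4c)$,

$$\varphi(p)\le\inf_{c>0}\Big\{pc+\frac{\rho(\theta)^2}{2c}\Big\}=\rho(\theta)\sqrt{2p}.$$

Hence $\varphi(2^{-J})\le\rho(\theta)/(2K)\le w(\theta)/2$, and the payments sum to at least $w(\theta)/2$. $\Box$

**Example 2.** The buyer estimates a number in $\{1,\dots,H\}$ under absolute error. His belief is uniform on a private interval of $n\ge3$ points. Then $v$, $w$ and $\rho$ are all of order $n$. So the seller earns a constant fraction of the surplus for every $F$ and every $H$. For a physical good with values ranging over a factor of $H$, the worst-case fraction is of order $1/\log H$.

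**Remark.** The factor $\log K$ is necessary. Take states $\{0,\dots,4\}$ and actions $\{1,\dots,4\}$, with $r_a(\omega)=\mathbf 1[\omega\notin\{0,a\}]$. Let $\theta_q$ put mass $q/4$ on each nonzero state. Then $w=q/2$ and $\rho^2/w^2=3/q$.

Here $W_{\theta_q}(E)=q\,W_{\theta_1}(E)$, so the problem has a single parameter and a posted price is optimal [18]. If $q$ takes the values $1,\frac12,\dots,2^{1-n}$ with probabilities proportional to $1/q$, then $\mathrm{OPT}\le3\,\mathbb E_F[w]/n$, while $\log K=O(n)$.

## 4 Large Databases with Private Payoffs

We now consider the enlarged types of [8], in which the payoff function is private too. The seller can no longer compute the buyer's regret, but she can still check his claimed knowledge against her records.

**Input Model and New Notation.** A record takes values in a finite set $\Sigma$, and $A$ is now the action set for one record. There are finitely many *kinds* of buyer. Kind $k$ has:

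- a probability $f_k$ and a finite set $Y^k$ of private signals;
- a joint distribution $P^k$ on $\Sigma\times Y^k$, in which every signal has positive probability;
- a payoff function $u^k(\sigma,y,a)\in[0,1]$.

In the instance with $N$ records, a type is a pair $(k,\mathbf y)$ with $\mathbf y\in(Y^k)^N$. It has probability $f_k\prod_iP^k(y_i)$ and belief $\prod_iP^k(\cdot\mid y_i)$ on $\Omega=\Sigma^N$. The buyer chooses $\mathbf a\in A^N$ and receives $\frac1N\sum_iu^k(\omega_i,y_i,a_i)$.

Letting the payoff depend on $y$ covers an imperfectly informed seller: as in [2], $u^k$ is then the expected payoff given both parties' observations. We write $V_{k,\mathbf y}(E)$ for the type's best expected payoff with experiment $E$, and $\mathrm{OPT}_N$ for the optimal revenue. Constants in $O(\cdot)$ depend on the single-record data but not on $N$.

**Definition 3 (Undetectable Deviation).** Let $G(k,k')$ be the polytope, possibly empty, of stochastic matrices $g(y'\mid y)$ from $Y^k$ to $Y^{k'}$ such that

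$$\sum_yP^k(\sigma,y)\,g(y'\mid y)=P^{k'}(\sigma,y')\qquad\text{for all }\sigma,y'.$$

These are the ways in which kind $k$ can forge signals whose joint distribution with the records is that of kind $k'$. The program in Figure 1 is a single-record program in the style of [8], with incentive constraints for these deviations only.

---

**Variables:**

- $\pi^k(a\mid\sigma,y)$, the probability of recommending $a$ to kind $k$ on a record $\sigma$ with reported signal $y$.
- $t^k$, the price for kind $k$.
- $z^{k,k'}(y,y',a)$, which bounds what kind $k$ earns from recommendation $a$ when he holds $y$ and reports $(k',y')$.

**Abbreviations:**

$$U^k=\sum_{\sigma,y,a}P^k(\sigma,y)\,\pi^k(a\mid\sigma,y)\,u^k(\sigma,y,a)-t^k,\qquad u_0^k=\sum_y\max_a\sum_\sigma P^k(\sigma,y)\,u^k(\sigma,y,a).$$

**Linear Program:**

$$
\begin{aligned}
\max\quad&\textstyle\sum_kf_k\,t^k\\
\text{s.t.}\quad&U^k\ge\textstyle\sum_{y,y',a}g(y'\mid y)\,z^{k,k'}(y,y',a)-t^{k'}&&\forall k,k',\ g\in G(k,k')\quad\text{(IC)}\\
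&z^{k,k'}(y,y',a)\ge\textstyle\sum_\sigma P^k(\sigma,y)\,\pi^{k'}(a\mid\sigma,y')\,u^k(\sigma,y,a')&&\forall k,k',y,y',a,a'\\
&U^k\ge u_0^k&&\forall k\quad\text{(IR)}\\
&\pi^k(\cdot\mid\sigma,y)\in\Delta A,\quad t^k\ge0&&\forall k,\sigma,y
\end{aligned}
$$

**Figure 1.** The program for the limiting revenue. Its value is denoted by $\mathrm{LP}$.

---

**Theorem 5.** *The program in Figure 1 can be solved in time polynomial in the size of the single-record data. For all $N\ge2$,*

$$\mathrm{LP}-O\big((\log N/N)^{1/4}\big)\ \le\ \mathrm{OPT}_N\ \le\ \mathrm{LP}.$$

*The lower bound is achieved by an explicit menu whose experiments can be run in polynomial time.*

We start with the upper bound. It covers all menus, including those whose experiments encode many records jointly.

**Lemma 5.** $\mathrm{OPT}_N\le\mathrm{LP}$.

*Proof of Lemma 5:* Fix a menu, the option chosen by each type, and an optimal action for that type after each signal. Let $t^k$ be the expected payment of kind $k$.

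Let $\pi_i^k(a\mid\sigma,y)$ be the probability that kind $k$ ends up playing $a$ on record $i$, when $(\omega_i,y_i)$ is fixed to $(\sigma,y)$ and all other pairs are drawn independently from $P^k$. Put $\pi^k=\frac1N\sum_i\pi_i^k$. Then $U^k$ is the expected payoff of kind $k$ net of payment. Buying nothing yields $u_0^k$ in expectation, so (IR) holds.

Give each $z^{k,k'}(y,y',a)$ its least feasible value, and let $\alpha(y,y',a)$ be an action $a'$ that attains it. For $g\in G(k,k')$, consider the following deviation by type $(k,\mathbf y)$:

1. Draw $y_i'\sim g(\cdot\mid y_i)$ independently, and buy the option of type $(k',\mathbf y')$.
2. Compute the action $\mathbf a$ that this type would take after the signal received.
3. Play $\alpha(y_i,y_i',a_i)$ on record $i$.

Now average over $\mathbf y$. The pairs $(\omega_j,y_j')$ are independent with distribution $P^{k'}$, so the expected price is $t^{k'}$. The pairs with $j\ne i$ keep this distribution when we condition on $(\omega_i,y_i,y_i')$. So the conditional distribution of $a_i$ is $\pi_i^{k'}(\cdot\mid\omega_i,y_i')$.

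The expected payoff of the deviation is therefore $\sum_{y,y',a}g(y'\mid y)\,z^{k,k'}(y,y',a)$. No type benefits from deviating, so (IC) holds. $\Box$

For the lower bound, fix an optimal solution of the program and let $\tau=\sqrt{\ln N/N}$. By Hoeffding's inequality, an average of $N$ independent indicators differs from its mean by more than $\tau$ with probability at most $2/N^2$.

For each report $(k',\mathbf y')$ we define a *tested experiment* $T_{k',\mathbf y'}$. The seller draws $a_i\sim\pi^{k'}(\cdot\mid\omega_i,y_i')$ independently. She sends $\mathbf a$ if every pair $(\sigma,y')$ occurs among the pairs $(\omega_i,y_i')$ with frequency within $2\tau$ of $P^{k'}(\sigma,y')$. Otherwise she sends $\bot$.

Call a type $(k,\mathbf y)$ *typical* if the frequency $\nu(y)$ of each signal in $\mathbf y$ is within $\tau$ of $P^k(y)$. The buyer is typical with probability $1-O(N^{-2})$.

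**Lemma 6.** *For large $N$, there is $\varepsilon=O(\tau)$ such that every typical type $(k,\mathbf y)$ has the following properties.*

1. *His expected payoff without information is at most $U^k+\varepsilon$.*
2. $V_{k,\mathbf y}(T_{k,\mathbf y})\ge U^k+t^k-\varepsilon$.
3. *For every report, $V_{k,\mathbf y}(T_{k',\mathbf y'})\le U^k+t^{k'}+\varepsilon$.*

*Proof of Lemma 6:* For a typical type, $\nu(y)P^k(\sigma\mid y)$ is within $\tau$ of $P^k(\sigma,y)$. So his payoff without information is at most $u_0^k+O(\tau)$, and (IR) gives part 1. For the same reason, a truthful report passes the test with probability $1-O(N^{-2})$. Obeying the recommendations then gives part 2.

For part 3, let $g(y'\mid y)$ be the fraction of indices with $y_i'=y'$ among those with $y_i=y$. This is well defined for large $N$. Under the buyer's belief, the expected frequency of $(\sigma,y')$ is within $|Y^k|\tau$ of

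$$Q(\sigma,y')=\sum_yP^k(\sigma,y)\,g(y'\mid y).$$

*Case 1: some entry of $Q$ differs from $P^{k'}$ by more than $(|Y^k|+3)\tau$.* The test can pass only if the corresponding frequency deviates from its mean by more than $\tau$. So the signal is $\bot$ except with probability at most $2/N^2$, and the experiment adds at most $2/N^2$ to the buyer's payoff. The claim follows from part 1 and $t^{k'}\ge0$.

*Case 2: all entries of $Q$ are within $(|Y^k|+3)\tau$ of $P^{k'}$.* For large $N$ this forces $G(k,k')\ne\emptyset$. Indeed, if the polytope is empty, compactness bounds the violation of its equations away from zero over all stochastic matrices.

We use Hoffman's bound [14]: for a fixed feasible system of linear constraints, a point that violates each constraint by at most $\xi$ lies within $O(\xi)$ of a solution. It gives a matrix $g^*\in G(k,k')$ within $O(\tau)$ of $g$.

Suppose first that the seller skips the test and always sends $\mathbf a$. Given $\mathbf a$, the records are still independent, and the posterior on record $i$ is proportional to $P^k(\sigma\mid y_i)\,\pi^{k'}(a_i\mid\sigma,y_i')$. The buyer optimizes record by record and obtains

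$$\sum_{y,y',a}\nu(y)\,g(y'\mid y)\max_{a'}\sum_\sigma P^k(\sigma\mid y)\,\pi^{k'}(a\mid\sigma,y')\,u^k(\sigma,y,a').$$

This is at most $\sum_{y,y',a}g^*(y'\mid y)\,z^{k,k'}(y,y',a)+O(\tau)$, which by (IC) is at most $U^k+t^{k'}+O(\tau)$.

The actual signal is a function of $\mathbf a$ and one more bit, the outcome of the test. Given $\mathbf a$, the regret of any action is an average of $N$ independent variables in $[0,1]$. By Lemma 1, part 3, the posterior has luck at most $1/(4\sqrt N)$. By part 2 of that lemma, the extra bit is worth at most $1/(2\sqrt N)=O(\tau)$. $\Box$

*Proof of Theorem 5:* For each pair with $G(k,k')\ne\emptyset$, the maximum over $g$ of the right side of (IC) is a small linear program whose objective is linear in $z$. Replacing it by its dual gives an equivalent program of polynomial size. The upper bound on $\mathrm{OPT}_N$ is Lemma 5.

For the lower bound we may assume that $N$ is large. Let $\eta=\sqrt\varepsilon<1$, and offer every $T_{k',\mathbf y'}$ at price $(1-\eta)t^{k'}$. Suppose a typical type of kind $k$ chooses an option whose undiscounted price is $t'$, where $t'=0$ for the uninformative option.

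By Lemma 6, this choice gives him a net payoff of at most $U^k+\eta t'+\varepsilon$, while a truthful report gives at least $U^k+\eta t^k-\varepsilon$. Hence $t'\ge t^k-2\sqrt\varepsilon$. Since (IR) implies $t'\le1$, he pays at least $t^k-3\sqrt\varepsilon$. Averaging over types, the revenue is at least $\mathrm{LP}-O(\sqrt\tau)$. $\Box$

**Remark.** With a common prior and no private signals, Figure 1 is the program of [8] for a single record. At the other extreme, suppose $G(k,k')=\emptyset$ whenever $k\ne k'$. Recommending optimal actions and making (IR) tight is then feasible, because no deviation pays more than full information does. So if no kind can forge another's signal, the seller collects the full surplus in the limit, even though payoffs are private.

## 5 Multi-Agent Setting

There are $n$ buyers, each with a known decision problem and a private belief $\theta^i$. Write $v_i$ for buyer $i$'s value of full information. The set of buyers who receive information must belong to a downward-closed family $\mathcal I$ that contains all singletons. In [8] only one buyer may be informed.

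As in [8], a buyer's payoff depends only on the state and his own action, his belief is unaffected by the other buyers' types, and the winners are chosen without reference to the state. No individually rational mechanism can then earn more in expectation than the expected optimal welfare $\mathbb E\big[\max_{I\in\mathcal I}\sum_{i\in I}v_i\big]$.

**Interaction between the Seller and Buyers.** Fix $\lambda\in(0,1/20]$, and let $\mathcal M^i$ be the menu $\mathcal M_{\lambda,0}$ for buyer $i$'s decision problem.

1. Each buyer submits a nonnegative bid.
2. The seller selects a set in $\mathcal I$ with the largest total bid. Let $\tau_i$ be the threshold above which $i$'s bid wins, given the other bids.
3. Each winner $i$ must buy an option of his choice from $\mathcal M^i$, among those with price at least $\tau_i$. Losers pay and receive nothing.

Each winner knows exactly which experiment he receives.

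**Theorem 6.** *Every buyer has a dominant strategy that gives him a nonnegative net gain whatever the others do. If $\ell(\theta^i)\le\lambda v_i$ for all $i$, the revenue under these strategies is at least*

$$(1-30\lambda)\max_{I\in\mathcal I}\sum_{i\in I}v_i.$$

*Proof of Theorem 6:* Let $h_i(\tau)$ be the largest net gain of buyer $i$ among options with price at least $\tau$. Let $\beta_i$ be the largest price of an option whose net gain is nonnegative. Both maxima exist by continuity, and $\beta_i\le v_i$.

We have $h_i(\tau)\ge0$ for $\tau\le\beta_i$, and $h_i(\tau)<0$ for $\tau>\beta_i$. Moreover $h_i(\beta_i)=0$, since otherwise a slightly larger cap would still give a nonnegative net gain. Winning is worth $h_i(\tau_i)$, and $\tau_i$ does not depend on $i$'s own bid. So it is dominant to bid $\beta_i$ and, on winning, to take the best available option. This strategy never gives a negative net gain.

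Now assume the bound on luck. The honest option costs $(1-10\lambda)v_i$ and has nonnegative net gain by Lemma 2. Hence $\beta_i\ge(1-10\lambda)v_i$.

Consider a winner $i$. If his honest option is available, he pays at least $(1-20\lambda)v_i$ by Theorem 1. Otherwise he pays at least $\tau_i>(1-10\lambda)v_i$. In both cases he pays at least $(1-20\lambda)\beta_i$. The revenue is thus at least

$$(1-20\lambda)\max_{I\in\mathcal I}\sum_{i\in I}\beta_i\ \ge\ (1-20\lambda)(1-10\lambda)\max_{I\in\mathcal I}\sum_{i\in I}v_i.\qquad\Box$$

## 6 Further Extensions and Future Directions

### 6.1 Private Stakes

Section 4 handles private payoffs when decisions are made record by record. For arbitrary decision problems we can handle a private scale, such as a driver's value of time.

Let the payoff be $s\cdot u_{\omega,a}$, where the *stake* $s\ge0$ is private and independent of $\theta$. Let $p^*>0$ maximize $p\cdot\Pr[s\ge p]$, and call the maximum $R^*$.

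**Lemma 7.** *Suppose that $\ell(\theta)\le\lambda v(\theta)$ for every type. Then $\mathcal M_{\lambda,0}$, with all prices multiplied by $p^*$, earns at least $(1-20\lambda)R^*\,\mathbb E[v(\theta)]$. No menu earns more than $R^*\,\mathbb E[v(\theta)]$, even if the seller observes $\theta$.*

*Proof of Lemma 7:* Given $\theta$, an experiment is worth $s\,W_\theta(E)$, where $W_\theta(E)\in[0,v(\theta)]$. This is a single-parameter problem, and its optimal revenue is $R^*v(\theta)$ [18].

Now consider a buyer with $s\ge p^*$. Let $(W,t)$ be the gain and unscaled price of his choice, and let $(W^*,t^*)$ be those of his honest option. If $t<t^*$, then

$$W^*-W\le(p^*/s)(t^*-t)\le t^*-t,$$

so Theorem 1 applies to his choice. If $t\ge t^*$, he pays at least the honest price. In both cases he pays at least $p^*(1-20\lambda)v(\theta)$. The claim follows from the independence of $s$ and $\theta$. $\Box$

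### 6.2 Future Directions

1. What fraction of the surplus can be guaranteed when $\ell\le\lambda v$? We have not optimized the constant $20$, and we do not know for which $\lambda$ a positive fraction is possible in every decision problem.
2. Theorem 5 assumes independent records. Is there a similar formula when the records share a latent factor about which buyers disagree?
3. Our auction assumes that buyers do not affect one another's payoffs. Can the seller still meter each buyer's gain when his default action is itself an equilibrium response to the others?

## References

[1] M. Armstrong. Price discrimination by a many-product firm. *Review of Economic Studies*, 1999.

[2] M. Babaioff, R. Kleinberg, and R. Paes Leme. Optimal mechanisms for selling information. *EC*, 2012.

[3] Y. Bakos and E. Brynjolfsson. Bundling information goods: pricing, profits, and efficiency. *Management Science*, 1999.

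[4] I. Ball and D. Kattwinkel. Quota mechanisms: finite-sample optimality and robustness. Working paper.

[5] D. Bergemann, A. Bonatti, and A. Smolin. The design and price of information. *American Economic Review*, 2018.

[6] D. Bergemann, Y. Cai, G. Velegkas, and M. Zhao. Is selling complete information (approximately) optimal? *EC*, 2022.

[7] S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[8] Y. Cai and G. Velegkas. How to sell information optimally: an algorithmic study. *ITCS*, 2021.

[9] S. Chawla, Y. Teng, and C. Tzamos. Buy-many mechanisms are not much better than item pricing. *EC*, 2019.

[10] J. Crémer and R. McLean. Full extraction of the surplus in Bayesian and dominant strategy auctions. *Econometrica*, 1988.

[11] C. Daskalakis and S. M. Weinberg. Symmetries and optimal multi-dimensional mechanism design. *EC*, 2012.

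[12] M. Förster and F. L. Närmann. Sequential information selling: perfect price discrimination and the role of encryption. Center for Mathematical Economics Working Paper 749, Bielefeld University.

[13] Y. Guo, H. Li, and X. Shi. Optimal discriminatory disclosure. University of Toronto Working Paper 792, 2025.

[14] A. J. Hoffman. On approximate solutions of systems of linear inequalities. *Journal of Research of the National Bureau of Standards*, 1952.

[15] M. O. Jackson and H. F. Sonnenschein. Overcoming incentive constraints by linking decisions. *Econometrica*, 2007.

[16] K. Kuwahara, K. Shimizu, and A. Yago. When is posted pricing optimal for selling information? arXiv:2612.03040, 2026.

[17] A. A. Li, R. Ravi, K. Singh, Z. Yi, and W. Zhang. How to sell high-dimensional data optimally. arXiv:2510.15214, 2025.

[18] R. B. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.

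[19] D. Rahman. Detecting profitable deviations. *Journal of Mathematical Economics*, 2024.

[20] X. Zhao. Tailoring data for profit. Working paper, University of Warwick, 2024.

[21] *Selling supplemental information.* arXiv:2511.14103, 2025.
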